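# A short proof that classical post-selection is nonnegative rational approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cade proved that $\mathrm{rdeg}^+_\varepsilon(f)\le \mathrm{PostR}_\varepsilon(f)\le 2\,\mathrm{rdeg}^+_\varepsilon(f)$ for every partial Boolean function $f$ and every $\varepsilon\in(0,1/2)$. We give a self-contained proof in a few lines. One observation handles the passage between algorithms and polynomials in both directions. The error analysis is the fact that one increasing function fixes $\varepsilon$ and $1-\varepsilon$. Separately, we show that the factor $2$ is optimal, and we determine the post-selected query complexity of threshold functions exactly.

## 1. The theorem and its known proofs

Let $f:D\to\{0,1\}$ with $D\subseteq\{0,1\}^N$, and let $0<\varepsilon<1/2$. A function *approximates* $f$ if it is within $\varepsilon$ of $f$ at every point of $D$. We write $|x|$ for Hamming weight.

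A *term* is a product of literals $x_i$ and $1-x_i$; the empty product is $1$. Let $\mathcal C_t$ be the set of nonnegative linear combinations of terms with at most $t$ literals. Then $\mathrm{rdeg}^+_\varepsilon(f)$ is the least $d$ such that some $P/Q$, with $P,Q\in\mathcal C_d$ and $Q>0$, approximates $f$.

A *$t$-query algorithm* is a probability distribution over decision trees of depth at most $t$ with leaves labelled $0$, $1$ or $\bot$, such that $\Pr[\text{output}\ne\bot]>0$ on each input. Its *acceptance probability* is
$$\Pr[\text{output}=1\mid \text{output}\neq\bot].$$
Then $\mathrm{PostR}_\varepsilon(f)$ is the least $t$ such that the acceptance probability of some $t$-query algorithm approximates $f$.

Both positivity conditions are imposed on the whole cube. The appendix covers other conventions for partial functions.

**Theorem 1 (Cade [1]).** For every such $f$ and $\varepsilon$,
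$$\mathrm{rdeg}^+_\varepsilon(f)\ \le\ \mathrm{PostR}_\varepsilon(f)\ \le\ 2\,\mathrm{rdeg}^+_\varepsilon(f).$$

This is the classical analogue of a theorem of Mahadev and de Wolf [4].

### Previous proofs

Cade proves the left inequality by recursion on decision trees [1, Lemma 6]. For the right inequality [1, Lemma 7], he designs an algorithm that draws $k$ independent monomials from $P$ and $Q$ and uses an extra coin of bias $r$. He computes and bounds a conditional probability for each value of $f$, optimises $r$, and sets $k=2$.

The same paper contains a shorter argument for the right inequality, credited to de Wolf. As printed, that argument is incorrect; Section 3.1 gives a counterexample. Cade's first proof is therefore the simplest valid earlier proof that I know.

### What is new

The proof in Section 2 simplifies Cade's in three ways.

* A single description of all acceptance probabilities serves both inequalities.
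* The degree is doubled by squaring polynomials. No repeated sampling, independence argument or auxiliary coin has to be analysed.
* A fixed-point check replaces the two error calculations and the optimisation.

It uses no outside result. Its ingredients do have precedents. The correspondence between leaves and terms is standard; see Kaniewski, Lee and de Wolf [2] and Göös et al. [3]. The final acceptance probability is the one Cade reaches after choosing his parameters, so the simplification lies in the derivation. Proposition 2 shows that no other nonnegative quadratic substitution works.

Sections 3 and 4 are not needed for Theorem 1. They also contain two results that I believe are new: the factor $2$ is attained for every $\varepsilon$ and every degree (Theorem 3), and there is an exact formula for threshold functions (Theorem 5).

## 2. The proof

**Observation.** *The acceptance probabilities of $t$-query algorithms are exactly the functions*
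$$\frac{A}{A+B}\qquad\text{with } A,B\in\mathcal C_t,\quad A+B>0. \tag{1}$$

Indeed, if each tree $T$ has probability $w_T$, the acceptance probability is $A/(A+B)$ for
$$(A,B)=\sum_T w_T\,\big(\mathbf 1[T(x)=1],\ \mathbf 1[T(x)=0]\big).$$
The ratio ignores scaling, so the weights $w_T\ge0$ need not sum to $1$. The indicator of reaching a leaf is a term $C$ with at most $t$ literals, so each tree contributes a sum of pairs $(C,0)$ and $(0,C)$. Conversely, each such pair comes from a single tree: read the variables of $C$, output $1$ (respectively $0$) if $C(x)=1$, and output $\bot$ otherwise. Hence the weighted sums $(A,B)$ are exactly the elements of $\mathcal C_t\times\mathcal C_t$.

**Proof of Theorem 1.** The function (1) is a ratio of two members of $\mathcal C_t$. This gives the left inequality.

For the right inequality, the function $\varphi:[0,\infty)\to[0,1)$ given by
$$\varphi(r)=\frac{r^2}{r^2+\varepsilon(1-\varepsilon)}$$
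is increasing. It fixes $\varepsilon$ and $1-\varepsilon$, since at both points its denominator equals $r$. So if $P/Q$ approximates $f$, with $P,Q\in\mathcal C_d$ and $Q>0$, then so does
$$\varphi(P/Q)=\frac{P^2}{P^2+\varepsilon(1-\varepsilon)Q^2}.$$
This has the form (1) with $t=2d$. $\qquad\blacksquare$

## 3. Three further shortcuts that fail

One might hope to omit $\varphi$, to replace it by something simpler, or to avoid doubling the degree by another method. We consider these in turn.

From now on put $K=(1-\varepsilon)/\varepsilon>1$. The function (1) approximates $f$ if and only if
$$A\ge KB\ \text{ on } f^{-1}(1),\qquad B\ge KA\ \text{ on } f^{-1}(0). \tag{2}$$

### 3.1 Accepting with probability exactly $P/Q$

The second argument in [1] takes two tests that succeed with probabilities $P(x)/m$ and $Q(x)/m$, for a constant $m$. It post-selects on success of the second test and outputs the result of the first. It claims that the acceptance probability is $P/Q$.

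The calculation replaces the probability that both tests succeed by the probability that the first succeeds. For independent runs, the acceptance probability is actually $P/m$. For example, approximate OR using $P=|x|$ and $Q=\varepsilon+|x|$. Then $m\ge N$, so inputs of weight one are accepted with probability at most $1/N$.

Correlating the tests cannot repair the claim in general. Let
$$D=\{x:|x|\le1\},\qquad f(x)=|x|,\qquad P=|x|,\qquad Q=1,$$
so that $P/Q$ has degree $1$ and equals $f$ on $D$. Suppose (1) equals $P/Q$ on $D$. Then $B$ is positive at $0^N$ and vanishes at every input of weight one. As the coefficients are nonnegative, some term of $B$ has the same two properties. That term contains all $N$ literals $1-x_i$, so $t\ge N$.

This example also confirms that Theorem 1 fails at $\varepsilon=0$.

### 3.2 Using another substitution

**Proposition 2.** Let $F,G$ be univariate polynomials of degree at most $2$ with nonnegative coefficients, not both zero, and let $\psi=F/(F+G)$. If $\psi(\varepsilon)\le\varepsilon$ and $\psi(1-\varepsilon)\ge1-\varepsilon$, then $\psi=\varphi$.

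*Proof.* We have
$$F(1-\varepsilon)\ \ge\ K\,G(1-\varepsilon)\ \ge\ K\,G(\varepsilon)\ \ge\ K^2F(\varepsilon)\ \ge\ F(1-\varepsilon).$$
The first and third inequalities are the hypotheses. The second and fourth hold coefficient by coefficient, because $1-\varepsilon=K\varepsilon$ and $K>1$.

All four are therefore equalities. The second forces $G$ to be constant, and the fourth forces $F(r)=cr^2$. The third then gives $G=c\,\varepsilon(1-\varepsilon)$. $\qquad\blacksquare$

### 3.3 Avoiding the factor two

**Theorem 3.** For every $\varepsilon\in(0,1/2)$ and every integer $d\ge1$, there is a partial function $f$ with $\mathrm{rdeg}^+_\varepsilon(f)=d$ and $\mathrm{PostR}_\varepsilon(f)=2d$.

We compare the averages of a term under two input distributions. This is a standard method; see Ben-David, Göös, Kothari and Watson [5, Facts 1 and 2] and the Majority lower bound in [1].

**Lemma 4.** Let $0\le k<\ell\le N$. Suppose $f$ is $0$ on all inputs of weight $k$ and $1$ on all inputs of weight $\ell$. If $\mathrm{PostR}_\varepsilon(f)\le t\le\min(k,N-\ell)$, then $uv\ge K^2$, where
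$$u=\binom{\ell}{t}\Big/\binom kt,\qquad v=\binom{N-k}{t}\Big/\binom{N-\ell}{t}.$$

*Proof.* Write $H_w$ for the average of a function $H$ over inputs of weight $w$, and put $(n)_i=n(n-1)\cdots(n-i+1)$.

Consider a term with at most $t$ literals that is not identically zero on the cube. It requires $i$ variables to be $1$ and $j$ other variables to be $0$, where $i+j\le t$. Its average at weight $w$ is
$$\frac{(w)_i\,(N-w)_j}{(N)_{i+j}}.$$
When $w$ goes from $k$ to $\ell$, the factor $(w)_i$ is multiplied by a number in $[1,u]$, and $(N-w)_j$ by a number in $[1/v,1]$. Taking nonnegative combinations gives
$$H_\ell\le uH_k\quad\text{and}\quad H_k\le vH_\ell\qquad\text{for all }H\in\mathcal C_t.$$

Now take $A,B$ as in (1) and (2). Then $A_\ell>0$, and
$$K^2A_\ell\ \le\ K^2uA_k\ \le\ KuB_k\ \le\ KuvB_\ell\ \le\ uvA_\ell.\qquad\blacksquare$$

*Proof of Theorem 3.* Choose a rational $\lambda$ with $K^{1/d}<\lambda<K^{2/(2d-1)}$. Take a large integer $k$ for which $\ell=\lambda k$ is an integer, and put $N=k^2$. Let $f$ be $0$ at weight $k$, $1$ at weight $\ell$, and undefined elsewhere.

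The polynomial $(1-\varepsilon)(|x|/\ell)^d$ lies in $\mathcal C_d$. It equals $1-\varepsilon$ at weight $\ell$ and $(1-\varepsilon)\lambda^{-d}<\varepsilon$ at weight $k$. Hence $\mathrm{rdeg}^+_\varepsilon(f)\le d$.

Take $t=2d-1$ in Lemma 4. As $k\to\infty$, we have $u\to\lambda^{2d-1}<K^2$ and $v\to1$. So $2d-1$ queries do not suffice for large $k$. With Theorem 1, this gives
$$2d\le\mathrm{PostR}_\varepsilon(f)\le2\,\mathrm{rdeg}^+_\varepsilon(f)\le2d.\qquad\blacksquare$$

## 4. A by-product: threshold functions

Cade's main application of Theorem 1 places $\mathrm{PostR}_{1/3}(\mathrm{MAJ}_N)$ between roughly $0.146N$ and $N/2+1$. Working directly with (1) gives the exact value.

**Theorem 5.** Let $0\le k<N$, and let $f:\{0,1\}^N\to\{0,1\}$ equal $1$ exactly when $|x|>k$. Then $\mathrm{PostR}_\varepsilon(f)$ is the least integer $t\ge0$ such that
$$\Big(1-\frac t{k+1}\Big)\Big(1-\frac t{N-k}\Big)\le\Big(\frac{\varepsilon}{1-\varepsilon}\Big)^2. \tag{3}$$
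In particular, $\mathrm{PostR}_{1/3}(\mathrm{MAJ}_N)=\lceil (N+1)/4\rceil$ for odd $N$.

*Proof.* Call the two factors on the left $a$ and $b$, and let $t^*$ be the least solution. The product vanishes at $t=\min(k+1,N-k)$, so $t^*$ is at most this number.

If $t<t^*$, then $t\le\min(k,N-k-1)$. In Lemma 4 with $\ell=k+1$ we have $u=1/a$ and $v=1/b$, so $uv<K^2$. Thus $t$ queries do not suffice.

Now let $t=t^*$. Choose $c>0$ with $Ka\le c$ and $Kbc\le1$: take $c=Ka$ if $a>0$, and $c=1/K$ if $a=0$. Put
$$A=\binom{|x|}{t}\Big/\binom{k+1}{t},\qquad B=c\binom{N-|x|}{t}\Big/\binom{N-k}{t}.$$
Both lie in $\mathcal C_t$, since $\binom{|x|}t$ is the sum of all products of $t$ distinct variables, and $\binom{N-|x|}{t}$ is the same sum with negated literals.

If $|x|>k$, then $A\ge1$ and $B\le cb\le 1/K$. If $|x|\le k$, then $B\ge c$ and $A\le a\le c/K$. So $A+B>0$ and (2) holds.

For Majority, put $k=(N-1)/2$ and $\varepsilon=1/3$ in (3). $\qquad\blacksquare$

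The lower bound applies to any symmetric function that changes value between weights $k$ and $k+1$, after swapping the outputs if necessary. At $\varepsilon=1/3$, one of the factors in (3) must be at most $1/2$, so $t\ge\frac12\min(k+1,N-k)$. Let $\Gamma(f)$ be the minimum of $|2k-N+1|$ over such $k$. Then every nonconstant symmetric $f$ satisfies
$$\mathrm{PostR}_{1/3}(f)\ge\frac{N+1-\Gamma(f)}4,$$
which improves the bound $(N-\Gamma(f))/8$ stated in [1].

## Appendix: conventions outside the domain

If both positivity conditions are imposed only on $D$, the proof in Section 2 is unchanged.

One can also read [1] as requiring $Q>0$ everywhere while allowing an algorithm to output $\bot$ with certainty outside $D$. The right inequality is unaffected. For the left inequality, an algorithm gives $A,B\in\mathcal C_t$ satisfying (2), with $A+B>0$ on $D$.

On $f^{-1}(1)$ we have $A>0$ and $B\le A/K<2\varepsilon A$. Choose $\delta>0$ with $B+\delta\le2\varepsilon A$ on this finite set, and put
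$$P=(1-\varepsilon^2)A,\qquad Q=(1-\varepsilon)A+B+\delta.$$
Then $P,Q\in\mathcal C_t$ and $Q>0$ everywhere.

* On $f^{-1}(1)$ we have $(1-\varepsilon)A\le Q\le(1+\varepsilon)A$, so $1-\varepsilon\le P/Q\le1+\varepsilon$.
* On $f^{-1}(0)$ we have $(1-\varepsilon)A\le\varepsilon B$, so $P=\varepsilon(1-\varepsilon)A+(1-\varepsilon)A\le\varepsilon Q$.

So Theorem 1 holds under this reading too.

## References

[1] C. Cade. *Post-selected classical query complexity.* arXiv:1804.10010, 2018.

[2] J. Kaniewski, T. Lee and R. de Wolf. *Query complexity in expectation.* ICALP 2015; arXiv:1411.7280.

[3] M. Göös, S. Lovett, R. Meka, T. Watson and D. Zuckerman. *Rectangles are nonnegative juntas.* SIAM Journal on Computing 45(5):1835–1869, 2016.

[4] U. Mahadev and R. de Wolf. *Rational approximations and quantum algorithms with postselection.* Quantum Information and Computation 15(3&4):295–307, 2015; arXiv:1401.0912.

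[5] S. Ben-David, M. Göös, R. Kothari and T. Watson. *When is amplification necessary for composition in randomized query complexity?* arXiv:2006.10957, 2020.
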